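\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\leqT{\leq_\mathrm{T}}
\def\IN{\mathbb{N}}
\def\IQ{\mathbb{Q}}
\def\NC{\mathbf{NC}}
\def\LC{\mathbf{LC}}
\def\res{\upharpoonright}

\title{Nearly Computable Real Numbers\\ and the Lattice $M_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real number is {\em nearly computable} if it is the limit of a computable sequence of rationals such that, along every computable subsequence, the differences of consecutive terms tend to $0$ computably. Hertling and Janicki proved that such a number never computes a promptly simple set. We determine exactly which sets these numbers do compute. Call a Turing degree an {\em $M_3$-top} if it is the greatest element of a copy of the 1-3-1 lattice in the c.e.\ degrees with least element $\mathbf 0$. We show that a nonzero c.e.\ degree contains a nearly computable number if, and only if, it is an $M_3$-top, and that a set is Turing reducible to a nearly computable number if, and only if, its degree lies below an $M_3$-top. We also show that a single c.e.\ set forms a minimal pair with every noncomputable nearly computable number. Such a set can be high$_2$, but it cannot be high.
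\end{abstract}

\section{Introduction}

A computable real number has a computable approximation whose error can be bounded effectively. Hertling and Janicki~\cite{HJ24} studied what happens when only the steps of the approximation can be bounded effectively. In their terminology a sequence $(a_n)_n$ is {\em nearly computably Cauchy} if $(a_{f(n+1)}-a_{f(n)})_n$ tends to $0$ with a computable modulus whenever $f$ is computable and strictly increasing. The limits of the computable sequences of rationals with this property are the {\em nearly computable} numbers. We write $\NC$ for the set of these numbers, and $\LC$ for the set of {\em left-computable} numbers, the limits of increasing computable sequences of rationals.

The numbers in $\LC\cap\NC\cap[0,1]$ had appeared earlier as the left-computable numbers with only computable presentations; see \cite{SW05} and \cite[Prop.~7.2]{HJ24}. Here a {\em presentation} of $\alpha$ is a prefix-free c.e.\ set $V$ of binary strings with $\alpha=\sum_{v\in V}2^{-|v|}$. Downey and LaForte~\cite{DL02} constructed the first noncomputable example. Examples with prescribed approximation properties were built by H\"olzl and Janicki~\cite{HoJ23} and, by a general method, in a recent article of Hertling and Janicki~\cite{HJ26}.

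Several restrictions on the Turing degrees of these numbers are known. No element of $\LC\cap\NC$ has promptly simple degree~\cite{DL02}, and indeed no element of $\NC$ computes a promptly simple set~\cite{HJ24}. Wu~\cite{Wu01} found a nonzero c.e.\ degree that bounds no noncomputable element of $\LC\cap\NC$. Downey and Greenberg~\cite{DG20} showed that a left-computable number of totally ${<}\omega^\omega$-c.a.\ degree has a presentation of that same degree, so it is nearly computable only if it is computable. They also showed that a c.e.\ degree is totally ${<}\omega^\omega$-c.a.\ exactly if it bounds no copy of the 1-3-1 lattice $M_3$, the five-element lattice with three atoms. Thus their work, which is the closest to ours, exhibits a common obstruction to the construction of Downey and LaForte and to Lachlan's embedding of $M_3$ into the c.e.\ degrees~\cite{Lac72}.

In this article we replace these necessary conditions by a necessary and sufficient one, which shows that the two kinds of objects occupy the same degrees.
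\begin{quote}
{\em A nonzero c.e.\ degree contains a nearly computable number if, and only if, it is the top of a copy of $M_3$ in the c.e.\ degrees with bottom $\mathbf 0$. A set is Turing reducible to a nearly computable number if, and only if, its degree lies below such a top.}
\end{quote}

After fixing notation we show in Section~\ref{sec:slow} that between a nearly computable number and any c.e.\ set computing it there lies an element of $\LC\cap\NC$. In Section~\ref{sec:main} we state the characterization and compare it with the results above. Its two directions are proved in Sections~\ref{sec:forward} and~\ref{sec:backward}. In Section~\ref{sec:pairs} we show that every undecidable c.e.\ set below a nearly computable number bounds a minimal pair. This yields one c.e.\ set that forms a minimal pair with all noncomputable elements of $\NC$, a common strengthening of the theorems of Wu and of Hertling and Janicki.

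\section{Preliminaries}
\label{sec:prelim}

For general background see~\cite{Soa87}. We use standard lists $(\varphi_e)_e$, $(W_e)_e$, $(\Phi_e)_e$ of the partial computable functions, the c.e.\ sets, and the Turing functionals. The suffix $[s]$ refers to the situation at the end of stage $s$. A computation with {\em use} $u$ queries only numbers below $u$, and uses at stage $s$ are at most $s$. The code of a tuple is at least as large as each of its entries. As an oracle, a real number is identified with its binary expansion. A {\em time bound} is a nondecreasing computable function $r:\IN\to\IN$ with $r(t)>t$ for all $t$.

Two noncomputable oracles form a {\em minimal pair} if every function computable from each of them is computable. By the following lemma, for c.e.\ sets this says that their degrees have infimum $\mathbf 0$ in the c.e.\ degrees.

\begin{lemma}[Lachlan~\cite{Lac66}]
\label{lem:lachlan}
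If $X$ is Turing reducible to each of two c.e.\ sets, then $X\leqT A$ for some c.e.\ set $A$ that is Turing reducible to each of them.
\end{lemma}

We shall construct minimal pairs twice, using the following language. While sets $A_0,A_1,\ldots$ are being enumerated, {\em computation $n=\langle c,e,k\rangle$ exists} at stage $s$ if $n\leq s$ and $\Phi_e^{A_c}(k)[s]$ converges. It {\em covers} the numbers below its use, and it is {\em destroyed} when one of them enters $A_c$.

Suppose that $\Phi_e^{A_i}=\Phi_{e'}^{A_j}$ is total. The {\em recovery time} $r(t)$ is the first stage after $t$ at which both sides converge and agree on all arguments up to $t$. This is a time bound. Given $k$, the {\em two computations for $k$} are $\langle i,e,k\rangle$ and $\langle j,e',k\rangle$. An {\em agreement stage} is a stage at which both exist and have the same output. If $s_0$ is an agreement stage, then so is $r(t)$ for every $t\geq s_0$.

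\section{Slow Families of Sequences}
\label{sec:slow}

It is convenient to replace subsequences by windows of time.

\begin{definition}
A uniformly computable family of sequences $x_i:\IN\to\IQ$ is {\em slow} if for every time bound $r$ there is a computable function $g$ such that, for all $i$ and all $n\geq1$,
\[ g(i,n)\leq t\leq u\leq r(t)\quad\Longrightarrow\quad |x_i(u)-x_i(t)|\leq 1/n . \]
A single sequence is slow if it is slow as a family with one member.
\end{definition}

\begin{lemma}
A computable sequence $x$ of rationals is slow if, and only if, it is nearly computably Cauchy.
\end{lemma}

\begin{proof}
If $x$ is slow and $f$ is computable and strictly increasing, use the time bound $r(t):=f(t+1)$ and note that $m\leq f(m)\leq f(m+1)\leq r(f(m))$.

Conversely, let $x$ be nearly computably Cauchy and let $r$ be a time bound. Put $a_0:=0$ and $a_{m+1}:=r(a_m)$. Let $b_m$ be the first number in $[a_m,a_{m+1}]$ that maximizes $d_m:=|x(b_m)-x(a_m)|$. By \cite[Lemma 5.3]{HJ24} the defining condition also holds for nondecreasing computable sequences of indices. Applying it to $a_0,b_0,a_1,b_1,\ldots$ shows that $d_m$ tends to $0$ computably. For $a_m\leq t<a_{m+1}$ and $t\leq u\leq r(t)$ we have $u\leq a_{m+2}$, hence $|x(u)-x(t)|\leq 2d_m+d_{m+1}$.
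\end{proof}

By \cite[Prop.~7.2]{HJ24} it follows that every element of $\LC\cap\NC$ is the limit of an increasing slow sequence. We write $x(\infty)$ for the limit of $x$.

\begin{lemma}
\label{lem:sum}
Let $(x_i)_{i\in\IN}$ be a slow family of nondecreasing sequences in $[0,1]$. There is a number $y\in\LC\cap\NC$ such that an oracle computes $y$ if, and only if, it computes the numbers $x_i(\infty)$ uniformly in $i$.
\end{lemma}

\begin{proof}
Let $y_t:=\sum_{i\leq t}2^{-i}x_i(t)$. This sequence is nondecreasing. It is slow because the terms with $i>m$ contribute at most $2^{-m}$ to any increase. Its limit $y=\sum_i2^{-i}x_i(\infty)$ can be computed from the $x_i(\infty)$. Conversely, $0\leq x_i(\infty)-x_i(t)\leq2^i(y-y_t)$ for $t\geq i$.
\end{proof}

\begin{proposition}
\label{prop:interpolation}
Let $\beta\in\NC$, and let $C$ be a c.e.\ set with $\beta\leqT C$, for example the halting set. Then there is a number $y\in\LC\cap\NC$ with $\beta\leqT y\leqT C$.
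\end{proposition}

\begin{proof}
Let $b$ be a slow sequence with limit $\beta$, and let $\Phi^C(n)$ be a rational within $2^{-n}$ of $\beta$. Compute stages $t_0<t_1<\cdots$ such that, for all $n\leq s$, the value $\Phi^C(n)[t_s]$ is defined and within $2^{1-n}$ of $x(s):=b(t_s)$. The subsequence $x$ is again nearly computably Cauchy, hence slow. Once $s\geq n$ and the computation $\Phi^C(n)[t_s]$ is final, we have $|x(s)-\beta|\leq3\cdot2^{-n}$. So $C$ computes a modulus of convergence of $x$.

Put $x_i(t):=0$ for $t<i$, and otherwise
\[ x_i(t):=\min\Bigl\{1,\ \max_{i\leq u\leq t}|x(u)-x(i)|\Bigr\}. \]
For $i\leq t\leq t'$ we have $0\leq x_i(t')-x_i(t)\leq\max_{t\leq u\leq t'}|x(u)-x(t)|$. Hence this family is slow. The modulus of convergence lets $C$ compute the numbers $x_i(\infty)$ uniformly. These numbers in turn compute $\beta$, since they tend to $0$ and $|\beta-x(i)|\leq x_i(\infty)$ whenever $x_i(\infty)<1$. Now apply Lemma~\ref{lem:sum}.
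\end{proof}

\section{The Turing Degrees of Nearly Computable Numbers}
\label{sec:main}

Our starting point is the following result, which extends \cite[Theorem 11]{DL02}.

\begin{proposition}[{Hertling and Janicki~\cite[Theorem 9.3]{HJ24}}]
\label{prop:HJ}
A nearly computable number computes no promptly simple set.
\end{proposition}

\begin{definition}
Let $3\leq n\leq\omega$. A family $(A_i)_{i<n}$ of c.e.\ sets is an {\em $M_n$-family with top $\mathbf a$} if, for all $i\neq j$, the sets $A_i$ and $A_j$ form a minimal pair and $A_i\oplus A_j$ has degree $\mathbf a$. The top of an $M_3$-family is called an {\em $M_3$-top}.
\end{definition}

The degrees of such a family, together with $\mathbf 0$ and $\mathbf a$, form a copy of the lattice $M_n$ of height two with $n$ atoms. Lachlan~\cite{Lac72} proved that $M_3$-tops exist. Here is our main result.

\begin{theorem}
\label{thm:main}
For a c.e.\ degree $\mathbf a\neq\mathbf 0$ the following are equivalent.
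\begin{enumerate}
\item $\mathbf a$ contains a nearly computable number.
\item $\mathbf a$ contains a left-computable, nearly computable number.
\item $\mathbf a$ is the top of an $M_\omega$-family of uniformly c.e.\ low sets.
\item $\mathbf a$ is an $M_3$-top.
\end{enumerate}
\end{theorem}

The implication ``$1\Rightarrow2$'' follows from Proposition~\ref{prop:interpolation}, and ``$3\Rightarrow4$'' is trivial. We prove ``$2\Rightarrow3$'' in Section~\ref{sec:forward} and ``$4\Rightarrow1$'' in Section~\ref{sec:backward}.

\begin{corollary}
\label{cor:main}
\begin{enumerate}
\item A set is Turing reducible to some nearly computable number if, and only if, its degree lies below an $M_3$-top.
\item A c.e.\ set computes some noncomputable nearly computable number if, and only if, its degree lies above an $M_3$-top.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:interpolation}. For decidable sets the first assertion only uses that $M_3$-tops exist.
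\end{proof}

Ambos-Spies, Jockusch, Shore, and Soare~\cite{AJSS84} showed that the c.e.\ degrees which are not promptly simple form an ideal, consisting of $\mathbf 0$ and the halves of minimal pairs of c.e.\ degrees. Every $M_3$-top lies in this ideal. So the first assertion implies Proposition~\ref{prop:HJ}, and we shall see in Section~\ref{sec:pairs} that it excludes strictly more c.e.\ degrees. The second assertion, with the lattice theorem of Downey and Greenberg quoted in the introduction, shows that a totally ${<}\omega^\omega$-c.a.\ c.e.\ degree bounds no noncomputable element of $\NC$, whether left-computable or not.

Theorem~\ref{thm:main} also shows that the degrees of the left-computable numbers with only computable presentations are first-order definable in the partial order of c.e.\ degrees. Finally, ``$4\Rightarrow3$'' is a statement about c.e.\ degrees alone, although our proof of it passes through real numbers.

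\section{From Nearly Computable Numbers to Lattices}
\label{sec:forward}

Let $y\in\LC\cap\NC$ be noncomputable. We may assume that $y$ is the limit of an increasing slow sequence $(y_s)_s$ with $0\leq y_s<y<1$. We are going to code $y$ by groups of tokens, which take the place of the traces in~\cite{Lac72}. The tokens are distributed by the rule from the splitting theorem of Sacks~\cite{Sac63}. The construction takes no further steps to produce minimal pairs; the slowness of $(y_s)_s$ will do that.

The interval $[0,1)$ is the {\em cell} of depth $0$. A cell $[a,a+l)$ of depth $d$ is divided into the {\em blocks}
\[ B_m:=\bigl[a+(1-2^{-m})l,\ a+(1-2^{-m-1})l\bigr),\qquad m\in\IN, \]
and each of these is divided into $d+2$ half-open cells of depth $d+1$ and of equal length. Any two cells are nested or disjoint. The right endpoint of a cell $D$ is an interior point of a cell $C$ exactly if $D\subsetneq C$. In particular, different cells have different right endpoints.

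To {\em activate} a block at stage $s$ is to choose, for each of its $d+2$ cells, an unused number $b\geq s$. This number is a {\em token}, and its {\em threshold} is the right endpoint of its cell. A token is {\em pending} until it is placed in one of the sets $A_0,A_1,\ldots$. Stage $s$ of the construction has two steps.
\begin{enumerate}
\item Place the pending tokens with threshold at most $y_s$, one after another. A token $b$ from a block of a cell of depth $d$ goes into the first of the sets $A_0,\ldots,A_{d+2}$ that is not excluded by the following rules.
\begin{itemize}
\item A set that already contains a token of the same block is excluded.
\item If some computation covers $b$ at stage $s-1$, and $\langle c,e,k\rangle$ is the least one, then $A_c$ is excluded.
\end{itemize}
\item For each cell of depth at most $s$ that contains $y_s$, activate the block following its block containing $y_s$, unless this has been done before.
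\end{enumerate}
The two rules exclude at most $d+2$ of the $d+3$ sets, so placement is always possible.

\begin{lemma}
\label{lem:joins}
Each $A_i$ is low, and $A_i\oplus A_j\equiv_{\mathrm T}y$ for $i\neq j$.
\end{lemma}

\begin{proof}
By induction on $n$, computation $n$ either exists at only finitely many stages or becomes permanent. Indeed, the smaller computations then cover only finitely many numbers altogether, and only these numbers can destroy computation $n$. So $A_i$ is low.

A token is placed exactly if its threshold is smaller than $y$, and by stage $b$ we know whether $b$ is a token. Hence $A_i\leqT y$.

Consider the activated blocks of cells of depth $d\geq\max\{i,j\}$ that have no token in $A_i\cup A_j$. They can be enumerated from $A_i\oplus A_j$. If all tokens of a block are placed, they occupy all but one of $A_0,\ldots,A_{d+2}$. So each block under consideration has a token that is never placed, and its right endpoint is at least $y$. On the other hand, $y$ is irrational. So in each cell containing $y$, the block following the one containing $y$ is activated, and none of its tokens is placed. Thus the enumerated right endpoints have infimum $y$. As $y$ is left-computable, $y\leqT A_i\oplus A_j$.
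\end{proof}

A token is {\em inside} a cell $C$ if its threshold is an interior point of $C$. Such tokens are created only at stages $s$ with $y_s\in C$. Suppose that $y_s\in C$ and that computation $n$ exists at stage $s$. We call it {\em busy in $C$} if it covers a pending token inside $C$, and {\em settled in $C$} otherwise. While the approximation moves within $C$, only tokens inside $C$ are placed, and new tokens lie above all earlier uses. Therefore a computation that is settled in $C$ remains intact and settled until the approximation leaves $C$.

\begin{lemma}
\label{lem:settle}
Let $n\leq p$ and $M:=(p+1)(p+2)$, and let $C$ be a cell with blocks $B_0,B_1,\ldots$. If computation $n$ exists at stages $t_0<\cdots<t_M$ with $y_{t_i}\in B_{m+i}$ for all $i\leq M$, then it is settled in $C$ at stage $t_M$.
\end{lemma}

\begin{proof}
First we show the following by induction on $n$.
\begin{quote}
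If $n$ is busy at $t$, and $y_t\in B_l$ and $y_{t'}\in B_{l'}$ with $l'\geq l+n+2$, then some $n'\leq n$ is settled at $t'$ but not at $t$.
\end{quote}
Let $t''\leq t'$ be the first stage at which the approximation lies to the right of $B_{l+1}$. If some computation smaller than $n$ is busy at a stage $u\in[t,t'')$, apply the induction hypothesis to it and to $u$. The computation obtained is not settled at $u$, hence not at $t$. Otherwise, $n$ is the least computation covering any token that threatens it in $(t,t'']$, so it is not destroyed in that period. All tokens inside $C$ created by stage $t$ belong to cells contained in $B_0\cup\cdots\cup B_{l+1}$. They have therefore been placed by stage $t''$. So $n$ is settled at $t''$, and hence at $t'$.

Now suppose that the computation $n$ of the lemma is not settled at $t_M$. Then it is busy at every $t_i$. Applying the claim to the pairs $(t_{i(p+2)},t_{(i+1)(p+2)})$ for $i\leq p$ yields $p+1$ different computations $n'\leq n$ that are settled at $t_M$. All of them differ from $n$. This is impossible since $n\leq p$.
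\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, ``$2\Rightarrow3$'']
Let $i\neq j$, and let $f=\Phi_e^{A_i}=\Phi_{e'}^{A_j}$ be total, with recovery time $r$. We show that $f$ is computable. Given $k$, let $p$ be the larger of the numbers of the two computations for $k$, and let $M:=(p+1)(p+2)$.

For a cell $C$ of depth $d$ let $[0,1)=C_0\supset\cdots\supset C_d=C$ be the cells containing it. Let $\mathcal F(C)$ consist, for all $l<d$, of the cells of depth $l+1$ that lie in the block of $C_l$ containing $C_{l+1}$ or in one of the next $M$ blocks of $C_l$. This set is finite. Let $\varepsilon(C)$ be the least length of any of the first $M+1$ blocks of any cell in $\mathcal F(C)$, and $\varepsilon(C):=1$ if $d=0$.

Fix a computable function witnessing that $(y_s)_s$ is slow with respect to $r$. Search for a cell $C$ and an agreement stage $s_0$ such that both computations are settled in $C$ at $s_0$ and this function guarantees
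\begin{equation}
\label{eq:small}
y_{r(t)}-y_t<\varepsilon(C)\qquad\text{for all }t\geq s_0 .
\end{equation}
The search ends. Indeed, the two final computations cover finitely many tokens, none of which is inside a sufficiently deep cell $C$ containing $y$, and for this cell every large $s_0$ works. Let $v$ be the common output at $s_0$. We claim that $f(k)=v$.

Assume otherwise. Then, whenever one of the two computations is settled in a cell with output $v$, the number $y$ lies to the right of that cell, because the computation cannot be permanent. Call a cell {\em good} if both computations are settled in it with output $v$ at some stage $t\geq s_0$. Thus $C_d$ is good.

{\em Step 1. If $D$ is good, and $D'\in\mathcal F(C)$ begins where $D$ ends, then $D'$ is good.}
Let $t$ be the stage at which the approximation leaves $D$. By \eqref{eq:small} we have $y_t\in D'$. No token inside $D'$ was created before stage $t$. So each token placed at stage $t$ is inside $D$, except possibly for the token of $D$ itself. The tokens inside $D$ are not covered by the two computations, and the remaining token enters only one set. Hence one of the computations survives, and it is settled in $D'$ with output $v$.

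It follows that $y$ lies to the right of $D'$. By \eqref{eq:small}, the values of the approximation at the agreement stages $s_0,r(s_0),r(r(s_0)),\ldots$ meet each of the first $M+1$ blocks of $D'$. By Lemma~\ref{lem:settle} both computations are settled in $D'$ at one of these stages. Their common output is $v$, since the survivor is still intact.

{\em Step 2. If $l<d$ and $C_{l+1}$ is good, then $C_l$ is good.}
By repeated use of Step 1, all cells of depth $l+1$ in $\mathcal F(C)$ to the right of $C_{l+1}$ are good. So the approximation visits $M+1$ consecutive blocks of $C_l$ at stages at which both computations exist with output $v$. Lemma~\ref{lem:settle} shows that $C_l$ is good.

We conclude that $C_0=[0,1)$ is good, which contradicts $y<1$. Hence $f$ is computable. Finally, no $A_i$ is decidable: otherwise, by Lemma~\ref{lem:joins}, each of the other sets would compute $y$, and $y$ would be computable by what we have just shown.
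\end{proof}

\section{From Lattices to Nearly Computable Numbers}
\label{sec:backward}

The proof of the converse has three parts. First we show that an $M_3$-family can change only gradually. From this we obtain slow sequences that anticipate its changes. Their limits may have too large a degree, and we correct this by an averaging procedure.

For a computable function $w:\IN\to\IN$ tending to $\infty$ we write
\[ \mu(s,t):=\min\{w(u):s<u\leq t\},\qquad \mu(s):=\min\{w(u):s<u\}, \]
where $\min\emptyset=\infty$. The {\em limit degree} of $w$ is the degree of the nondecreasing function $s\mapsto\mu(s)$. An oracle computes this function exactly if it can find, for each $k$, some $s$ with $\mu(s)>k$. This is because $\mu(s')>w(s+1)$ implies $\mu(s)=\mu(s,s')$.

\begin{definition}
A computable function $w$ tending to $\infty$ is {\em gradual} if for every time bound $r$ there is a time bound $g$ such that
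\begin{equation}
\label{eq:gradual}
\mu(s,r(t))\geq\mu(s,t)-1\qquad\text{whenever }t\geq g(s).
\end{equation}
\end{definition}

The layers of uses in the next proof are familiar from nonembedding arguments; compare~\cite{CDS98,DG20}.

\begin{lemma}
\label{lem:gradual}
Every $M_3$-top is the limit degree of a gradual function.
\end{lemma}

\begin{proof}
Let $A_0,A_1,A_2$ be an $M_3$-family, and let $\Psi_i$ compute $A_i$ from the other two sets. Put $\ell_0[s]:=0$. If $\ell_k[s]$ is finite and $\Psi_i(x)[s]=A_i(x)[s]$ for all $i<3$ and $x<\ell_k[s]$, let $\ell_{k+1}[s]$ be the maximum of $\ell_k[s]+1$ and the uses of these computations. Otherwise let $\ell_{k+1}[s]:=\infty$. Finite values satisfy $k\leq\ell_k[s]\leq s+k$, and each $\ell_k[s]$ is eventually constant and finite.

Put $w(0):=0$. Let $w(s+1)$ be the least $k\leq s$ such that $\ell_k[s]=\infty$ or a number below $\ell_k[s]$ enters one of the three sets at stage $s+1$. If there is no such $k$, let $w(s+1):=s+1$. Then $w$ tends to $\infty$, and
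\begin{equation}
\label{eq:layers}
w(s+1)>k\quad\Longrightarrow\quad \ell_j[s+1]=\ell_j[s]<\infty\text{ for all }j\leq k .
\end{equation}
For $s>k$ we have $\mu(s)>k$ exactly if $\ell_k[s]$ is finite and all three sets have their final values below $\ell_k[s]$ at stage $s$. So the limit degree of $w$ is the degree of $A_0\oplus A_1\oplus A_2$.

Let $r$ be a time bound. Let $r'(t)$ be the first stage $u\geq r(t)$ with $\Psi_i(x)[u]=A_i(x)[u]$ for all $i<3$ and $x<2t$. For $i\neq j$ let $h_{ij}(n)$ be the largest $t$ such that both $A_i$ and $A_j$ receive a number below $n$ during $(t,r'(t)]$, or $0$ if there is no such $t$. Either of the oracles $A_i$, $A_j$ can bound such $t$ and can therefore compute $h_{ij}$. As the two sets form a minimal pair, $h_{ij}$ is computable. Let $h:=\max_{i\neq j}h_{ij}$.

Suppose that $t>s$ and $k:=\mu(s,r(t))\leq\mu(s,t)-2$. Then $k+2\leq w(s+1)\leq s+1$, so \eqref{eq:layers} gives $\ell_{k+1}[t]=\ell_{k+1}[s]\leq2s$. At the first stage in $(t,r(t)]$ at which $w$ takes the value $k$, some $x<\ell_k[t]$ enters some $A_i$, again by \eqref{eq:layers}. The computation $\Psi_i(x)[t]$ has output $0$ and use at most $2s$, whereas $\Psi_i(x)[r'(t)]=1$. So a second set also receives a number below $2s$ during $(t,r'(t)]$, and $t\leq h(2s)$. Thus $g(s):=h(2s)+s+1$ satisfies \eqref{eq:gradual}.
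\end{proof}

Next we describe how to pay out an amount slowly. The idea of splitting an increase recursively into smaller increases is due to Downey and LaForte~\cite{DL02}; see also~\cite{HoJ23,HJ26}. Let $(\psi_e)_e$ be a uniformly partial computable sequence in which every time bound occurs. In this section one may take $\psi_e=\varphi_e$.

We guess which $\psi_e$ are total by means of sequences $\delta_s\in\{0,1\}^\IN$, defined recursively. Let $m$ be the number of $u<s$ such that $\delta_u$ extends $(\delta_s\res e)0$. Then $\delta_s(e):=0$ if $\psi_e(0),\ldots,\psi_e(m)$ have converged by stage $s$, and $\delta_s(e):=1$ otherwise.

For a binary string $\sigma$ and a rational $a>0$, the {\em run} $R(\sigma,a)$, started at stage $s$, is the following procedure.
\begin{itemize}
\item If $\sigma$ is empty, pay $a$.
\item If $\sigma=\tau1$, execute $R(\tau,a)$.
\item If $\sigma=\tau0$, execute $s+1$ {\em rounds} in succession. A round beginning at stage $u$ waits for the first later stage by which $\psi_{|\tau|}(u)$ has converged and which exceeds $\psi_{|\tau|}(u)$. Then it executes $R(\tau,a/(s+1))$.
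\end{itemize}
Only waiting takes time. By induction on $|\sigma|$, a run involves finitely many waits and payments. It pays at most $a$, and exactly $a$ if it terminates.

\begin{lemma}
\label{lem:runs}
Let $r=\psi_e$ be a time bound, and let $\rho$ be the string of length $e+1$ with $\rho(i)=0$ exactly if $\psi_i$ is total.
\begin{enumerate}
\item The string $\delta_s\res(e+1)$ equals $\rho$ for infinitely many $s$, and it is lexicographically smaller than $\rho$ for only finitely many $s$.
\item Every run whose string is a prefix of $\rho$ terminates. There is a time bound $F$ such that every run $R(\rho,a)$ started by stage $t$ terminates by stage $F(t)$.
\item Suppose that runs $R(\sigma,1)$ are executed one at a time, some of them possibly being abandoned. If $n\geq1$ and $t\geq F(n)$, then those whose string extends $\rho$ pay at most $1/n$ in total during $(t,r(t)]$.
\end{enumerate}
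\end{lemma}

\begin{proof}
The first assertion follows by induction along $\rho$: if $\tau$ is a prefix of infinitely many $\delta_s$, then the same holds for $\tau0$ exactly if $\psi_{|\tau|}$ is total. The second holds because these runs wait only for total functions and their timing does not depend on $a$.

Each payment in the third assertion belongs to a round of a call $R(\rho,a)$ with $a\leq1$. This call started after stage $n$, so the round pays at most $1/n$. After a payment in $(t,r(t)]$, any later round of such a call begins at a stage $u>t$ and pays nothing until after stage $r(u)\geq r(t)$. So only one round contributes.
\end{proof}

\begin{lemma}
\label{lem:bars}
Let $w$ be gradual. There is a slow family $(p_{k,s})_{k,s\in\IN}$ of nondecreasing sequences in $[0,1]$ such that
\begin{equation}
\label{eq:bars}
p_{k,s}(t)=0\ \text{ if }\mu(s,t)>2^{k+1},\qquad p_{k,s}(t)=1\ \text{ if }\mu(s,t)\leq2^k .
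\end{equation}
The functions witnessing slowness can be chosen independent of $k$.
\end{lemma}

\begin{proof}
For each pair $(k,s)$ we proceed as follows. We do nothing while $\mu(s,t)>2^{k+1}$. From then on, let $d(t):=\max\{0,\mu(s,t)-2^k\}$, and let $\sigma(t)$ be the lexicographically least of the strings $\delta_u\res d(t)$ with $s\leq u\leq t$. When $\sigma(t)$ is first defined, and whenever it changes, we abandon the current run, if any, and start $R(\sigma(t),1)$. Let $p_{k,s}(t)$ be the minimum of $1$ and the total paid by stage $t$. Then \eqref{eq:bars} holds. Since $\sigma(t)$ changes only finitely often, each $p_{k,s}$ is eventually constant.

If $2^k\geq w(s+1)$, then $p_{k,s}$ is constant from stage $s+1$ on. So for each $s$ only a known finite set of numbers $k$ matters, and the last assertion will follow from slowness.

Let $r$, $e$, $\rho$, $F$ be as in Lemma~\ref{lem:runs}. Fix $s^*$ such that $\mu(s^*)>2^e$ and no $\delta_u\res(e+1)$ with $u\geq s^*$ is smaller than $\rho$. The sequences with $s<s^*$ are all constant from some fixed stage on. Those with $s\geq s^*$ and $k<e$ vanish. So let $s\geq s^*$ and $k\geq e$, and put $K:=2^k+e+1\leq2^{k+1}$. Let $g$ satisfy \eqref{eq:gradual} for the time bound $t\mapsto F(t+1)$. Compute a stage $t_0\geq g(s)$ such that $\delta_{t_0}$ extends $\rho$. For $t\geq t_0$ the string $\sigma(t)$, if defined, is a prefix or an extension of $\rho$.

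If $\mu(s,t_0)\leq K$, then the final value of $\sigma(t)$ is a prefix of $\rho$. So $p_{k,s}$ reaches $1$, and we can compute the stage from which it is constant.

Now let $\mu(s,t_0)>K$. Suppose that there is a stage $t\geq t_0$ with $\mu(s,t)>K\geq\mu(s,t+1)$. Then $\mu(s,F(t+1))\geq K$ by the choice of $g$. So $R(\rho,1)$ is started at stage $t+1$ and terminates without being abandoned, after which $p_{k,s}$ equals $1$. Whether or not such a $t$ exists, after stage $t_0$ the sequence $p_{k,s}$ therefore grows only through runs whose strings extend $\rho$. By Lemma~\ref{lem:runs} we obtain $p_{k,s}(r(t))-p_{k,s}(t)\leq1/n$ for all $t\geq\max\{t_0,F(n)\}$.
\end{proof}

Together with Lemma~\ref{lem:gradual}, the following proposition proves ``$4\Rightarrow1$'' and completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
The limit degree of a gradual function $w$ contains an element of $\LC\cap\NC$.
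\end{proposition}

\begin{proof}
Take $(p_{k,s})$ from Lemma~\ref{lem:bars} and put $\pi_{k,s}(u):=p_{k,s}(u)-p_{k,s}(u-1)$ for $u>s$. Note that $p_{k,s}(s)=0$. We count an increase of $p_{k,s}$ only to the extent that later small values of $w$ confirm it. Let $P_{k,s}(t):=0$ for $t\leq s$, and define by recursion on $t-s$
\[
P_{k,s}(t):=\begin{cases}
1&\text{if }\mu(s,t)\leq2^k,\\[1mm]
\displaystyle\sum_{u=s+1}^{t}\frac{\pi_{k,s}(u)}{s+2}\sum_{j=k}^{k+s+1}P_{j,u}(t)&\text{otherwise.}
\end{cases}
\]
By induction, $P_{k,s}$ is nondecreasing and $0\leq P_{k,s}\leq p_{k,s}$. In particular \eqref{eq:bars} holds for $P$ as well. By Lemma~\ref{lem:sum} it suffices to show that this family is slow and that the family of its limits has the limit degree of $w$.

{\em The degree.}
Given the limits and $k$, search for $s$ with $P_{k,s}(\infty)<1$. By \eqref{eq:bars} such an $s$ exists, and it satisfies $\mu(s)>2^k$. So the limits compute $s\mapsto\mu(s)$.

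Conversely, take $s\mapsto\mu(s)$ as an oracle. We know the exact value of $P_{j,u}(\infty)$ unless $2^j<\mu(u)\leq2^{j+1}$, and for each $u$ this excludes at most one $j$. If $\mu(s)>2^k$, then by monotone convergence
\[ P_{k,s}(\infty)=\sum_{u>s}\frac{\pi_{k,s}(u)}{s+2}\sum_{j=k}^{k+s+1}P_{j,u}(\infty). \]
The terms with $\mu(u)>2^{k+s+2}$ vanish, and the oracle finds the finitely many other $u$. The values that are not known exactly have total weight at most $1/(s+2)\leq1/2$. Thus a procedure that approximates all limits with error $\varepsilon$ yields, effectively, one with error $\varepsilon/2$. So the oracle computes the limits uniformly.

{\em Slowness.}
Fix a time bound $r$. For a stage $t$ write $D_{k,s}:=P_{k,s}(r(t))-P_{k,s}(t)$. For $s\leq c\leq t$ we have
\begin{equation}
\label{eq:split}
D_{k,s}\leq p_{k,s}(r(t))-p_{k,s}(c)+\sum_{u=s+1}^{c}\frac{\pi_{k,s}(u)}{s+2}\sum_{j=k}^{k+s+1}D_{j,u}.
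\end{equation}
Indeed, if $\mu(s,t)\leq2^k$, then $D_{k,s}=0$. If $\mu(s,r(t))>2^k$, then \eqref{eq:split} follows by splitting the defining sums at $c$. In the remaining case $w$ takes a value at most $2^k$ during $(t,r(t)]$. Then $p_{k,s}(r(t))$, $P_{k,s}(r(t))$, and all $P_{j,u}(r(t))$ with $u\leq c$ and $j\geq k$ equal $1$. So \eqref{eq:split} only says that $P_{k,s}(t)$ is at least the part of its defining sum with $u\leq c$.

For a time bound $g$ and $t\geq g(0)$ let $c_g(t)$ be the largest $c$ with $g(c)\leq t$. Then $c_g(t)<t$ and $r(t)\leq r(g(c_g(t)+1))$. The slowness of $(p_{k,s})$ for the time bound $c\mapsto r(g(c+1))$ therefore lets us compute, from $s$ and $n$, a stage beyond which
\begin{equation}
\label{eq:recent}
c_g(t)\geq s\quad\text{and}\quad p_{k,s}(r(t))-p_{k,s}(c_g(t))\leq1/n\ \text{ for all }k .
\end{equation}
We use this twice.

First let $g$ satisfy \eqref{eq:gradual} for $r$. If $u\leq c_g(t)$ and $D_{j,u}\neq0$, then \eqref{eq:gradual} and \eqref{eq:bars} give $2^j<\mu(u,t)\leq2^{j+1}+1$. For each $u$ this holds for at most two $j$. So for $c=c_g(t)$ the double sum in \eqref{eq:split} is at most $2/(s+2)$. By \eqref{eq:recent} with $n=s+2$ there is a time bound $g_1$ such that
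\begin{equation}
\label{eq:coarse}
D_{k,s}\leq3/(s+2)\qquad\text{for all }k,\ s\text{ and all }t\geq g_1(s).
\end{equation}

Now let $n\geq1$ be given. By \eqref{eq:recent} for $g_1$ we can compute a stage beyond which $c:=c_{g_1}(t)$ satisfies $c\geq n$ and $p_{k,s}(r(t))-p_{k,s}(c)\leq1/n^2$ for all $k$ and all $s<n$. For such $t$ and for $s\leq n$ let
\[ E_s:=\sup\{D_{k,u}:k\in\IN,\ s\leq u\leq c\}. \]
By \eqref{eq:coarse} we have $E_n\leq3/n$. By \eqref{eq:split} we have $E_s\leq1/n^2+E_{s+1}$ for $s<n$. Hence $D_{k,s}\leq E_0\leq4/n$ for all $k$ and all $s\leq n$. This shows that $(P_{k,s})$ is slow.
\end{proof}

\section{Minimal Pairs and Nearly Computable Numbers}
\label{sec:pairs}

We turn to the theorem of Wu mentioned in the introduction.

\begin{proposition}[Wu~\cite{Wu01}]
\label{prop:Wu}
Some undecidable c.e.\ set computes no noncomputable element of $\LC\cap\NC$.
\end{proposition}

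An undecidable c.e.\ set is {\em nonbounding} if it does not compute two c.e.\ sets that form a minimal pair. Lachlan~\cite{Lac79} constructed such a set, and Downey, Lempp, and Shore~\cite{DLS93} constructed one that is high$_2$. Lachlan~\cite{Lac79} also built an undecidable c.e.\ set that computes no nonbounding set. It turns out that all nearly computable numbers share this last property.

\begin{theorem}
\label{thm:bounding}
Every undecidable c.e.\ set that is Turing reducible to a nearly computable number computes two c.e.\ sets that form a minimal pair.
\end{theorem}

\begin{corollary}
\label{cor:single}
A nonbounding set forms a minimal pair with every noncomputable nearly computable number. In particular, some high$_2$ c.e.\ set does so.
\end{corollary}

\begin{proof}
Let $B$ be nonbounding, and let $X$ be reducible both to $B$ and to some $\beta\in\NC$. By Proposition~\ref{prop:interpolation} we may assume that $\beta$ is left-computable, hence of c.e.\ degree. Lemma~\ref{lem:lachlan} gives a c.e.\ set $A$ below both $B$ and $\beta$ with $X\leqT A$. By Theorem~\ref{thm:bounding} the set $A$ is decidable.
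\end{proof}

The corollary implies Proposition~\ref{prop:Wu}. It also implies Proposition~\ref{prop:HJ}, because a promptly simple set forms a minimal pair with no c.e.\ set~\cite{AJSS84}. Moreover, a nonbounding set forms a minimal pair with every $M_3$-top. So it computes no promptly simple set, and yet it is reducible to no nearly computable number. Thus Corollary~\ref{cor:main} is strictly stronger than Proposition~\ref{prop:HJ}, already for c.e.\ sets.

\begin{proof}[Proof of Theorem~\ref{thm:bounding}]
Let $A$ be the given set. By Proposition~\ref{prop:interpolation} there is a reduction of $A$ to an irrational number $y\in(0,1)$ that is the limit of an increasing slow sequence $(y_s)_s$ in $[0,1)$. After passing to a computable subsequence of the stages we may assume that the reduction computes $A[s]\res s$ from the binary expansion of $y_s$ with infinitely many zeros.

For $x\leq s$, the initial segment of this expansion used for the arguments below $x$ determines a half-open dyadic interval containing $y_s$. Let $q(x,s)$ be its right endpoint. If $t\geq s$ and $y_t<q(x,s)$, then $q(x,t)=q(x,s)$ and $A[t]\res x=A[s]\res x$. Put $d(x,s):=q(x,s)-y_s$. We say that $x$ is {\em disturbed} at a stage at which $\lfloor\log_2d(x,s)\rfloor$ changes. The value $q(x,s)$ is eventually constant and greater than $y$. So $d(x,s)$ has a positive limit, and $x$ is disturbed only finitely often.

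We enumerate $A_0$ and $A_1$ with the requirements $Q_{2e+i}:\ A_i\neq\IN\setminus W_e$ for $i<2$. At stage $s+1$ take the least $n=2e+i$ such that $Q_n$ is not finished and one of the following cases applies, and let $Q_n$ act according to the first such case.
\begin{enumerate}
\item Some follower $x\in W_e[s]$ of $Q_n$ is covered at stage $s$ by no computation $m\leq n$, and $A[s+1]\res x\neq A[s]\res x$. Put the least such $x$ into $A_i$. Now $Q_n$ is {\em finished} and has no followers any more.
\item All followers of $Q_n$, if any, are in $W_e[s]$. Appoint $s+1$ as a further follower.
\item Some follower of $Q_n$ is disturbed at stage $s+1$.
\end{enumerate}
In all three cases cancel the followers of every $Q_m$ with $m>n$.

By permitting, $A_0,A_1\leqT A$. Computation $m$ can be destroyed only by the requirements $Q_n$ with $n<m$, at most once by each, so its uses are bounded. By induction each $Q_n$ acts only finitely often. Indeed, suppose that it appoints infinitely many followers after the earlier requirements have stopped acting. All of these enter $W_e$, and for almost all of them $A\res x$ does not change once the follower $x$ is in $W_e$. Then $A$ would be decidable. So there are finitely many followers, each disturbed finitely often. In the end $Q_n$ is finished or has a follower outside $W_e\cup A_i$. Hence $A_0$ and $A_1$ are undecidable.

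Let $f=\Phi_e^{A_0}=\Phi_{e'}^{A_1}$ be total, with recovery time $r$. Given $k$, let $p$ be the larger of the numbers of the two computations for $k$. There are at most $p$ stages at which one of them is destroyed. Using slowness, search for an agreement stage $s_0$ for which it is guaranteed that
\[ y_{r(t)}-y_t<4^{-p-2}\,d(x,s_0) \]
for all $t\geq s_0$ and all $x$ covered at $s_0$ by one of the two computations. Every large stage qualifies. Call these numbers $x$ {\em old}, and let $v$ be the common output at $s_0$.

We claim that if an old follower $x$ of $Q_n$ is enumerated at a stage $t>s_0$, then $t-1$ is an agreement stage. Write $q:=q(x,s_0)$ and $\Delta:=d(x,s_0)$. As $A\res x$ changes at stage $t$, we have $y_t\geq q$. For $j\leq p+1$ let $t_j$ be the first of the stages $s_0,r(s_0),r(r(s_0)),\ldots$ with $q-y_{t_j}\leq4^{-j}\Delta$. Then $q-y_{t_j}>\frac12 4^{-j}\Delta$. Hence $t_0<\cdots<t_{p+1}<t$, and $x$ is disturbed in each of the $p+1$ periods $(t_j,t_{j+1}]$. In one of these periods neither computation is destroyed. At a disturbance in that period all followers of the $Q_m$ with $m>n$ are cancelled, and followers appointed afterwards exceed both uses. No $Q_m$ with $m\leq n$ enumerates a number between $s_0$ and $t$, since $x$ is still a follower at stage $t-1$. So both computations from stage $t_j$ are intact at stage $t-1$. This proves the claim.

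Now we show by induction that at every stage $t\geq s_0$ one of the two computations exists, has output $v$, and covers no current followers other than old ones. This computation can be destroyed only by an old follower $x$. By the claim the other computation then exists with output $v$, and it survives. All followers that remain afterwards belong to earlier requirements. They were appointed before $x$, so they are smaller than $x$ and hence old. This completes the induction. Both computations eventually become permanent, so $f(k)=v$, and $f$ is computable.
\end{proof}

Finally we show that ``high$_2$'' cannot be replaced by ``high'' in Corollary~\ref{cor:single}. The list of functions in the proof follows an idea of Jockusch~\cite{Joc72}.

\begin{proposition}
\label{prop:high}
Every high c.e.\ set $H$ computes a noncomputable element of $\LC\cap\NC$.
\end{proposition}

\begin{proof}
By Martin's theorem~\cite{Mar66} some total function $\Phi^H$ dominates every computable function. Let $f(x)$ be the largest of the values $\Phi^H(x)[s]$. Then $f$ is dominant and $H$-computable, and the relation $m\leq f(x)$ is c.e. Let $\psi_{\langle i,c\rangle}(x):=\varphi_i(x)$ if this computation halts within $c+f(x)$ steps, and leave it undefined otherwise. This sequence is uniformly partial computable, it contains all total computable functions, and $H$ decides whether $\psi_e(x)$ is defined. We use it in the definition of the guesses $\delta_s$ and the runs.

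For $d\leq s$, start $R(\delta_s\res d,1)$ at stage $s$, and abandon it as soon as $\delta_t\res d$ is lexicographically smaller than $\delta_s\res d$. Let $z_{s,d}(t)$ be the amount it has paid by stage $t$. Since $H$ decides whether a wait will end, it computes the limits $z_{s,d}(\infty)$ uniformly.

This family is slow. Given $r$, let $e$ and $\rho$ be as in Lemma~\ref{lem:runs}. We may disregard the finitely many $s$ for which $\delta_s\res(e+1)$ is smaller than $\rho$, as their sequences are eventually constant. If $\delta_s\res d$ extends $\rho$, the third part of that lemma applies. Otherwise $\delta_s\res d$ is a prefix of $\rho$ or branches off to the right of $\rho$. Then the run terminates or is abandoned, and we can wait until this happens.

Lemma~\ref{lem:sum} now gives a number $y\in\LC\cap\NC$ with $y\leqT H$. If $y$ were computable, there would be a time bound $r$ with $z_{s,d}(\infty)-z_{s,d}(r(s))<1$ for all $d\leq s$. Take $e$ and $\rho$ for this $r$, and a large $s$ such that $\delta_s$ extends $\rho$. Then $z_{s,e+1}(r(s))=0$ and $z_{s,e+1}(\infty)=1$, a contradiction.
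\end{proof}

By Theorem~\ref{thm:main} every high c.e.\ degree therefore bounds an $M_3$-top. This contains Cooper's theorem~\cite{Coo74} that every high c.e.\ degree bounds a minimal pair.

\section{Outlook}

Theorem~\ref{thm:main} classifies the c.e.\ degrees that contain nearly computable numbers. It does not say which other degrees below an $M_3$-top contain one. We also do not know whether the converse of Corollary~\ref{cor:single} holds: if a c.e.\ set forms a minimal pair with every noncomputable nearly computable number, must it be nonbounding?

\begin{thebibliography}{99}

\bibitem{AJSS84} K.~Ambos-Spies, C.~G. Jockusch, Jr., R.~A. Shore, and R.~I. Soare. An algebraic decomposition of the recursively enumerable degrees and the coincidence of several degree classes with the promptly simple degrees. {\em Trans. Amer. Math. Soc.}, 281:109--128, 1984.

\bibitem{CDS98} P.~Cholak, R.~Downey, and R.~Shore. Intervals without critical triples. In {\em Logic Colloquium '95}. Springer, 1998.

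\bibitem{Coo74} S.~B. Cooper. Minimal pairs and high recursively enumerable degrees. {\em J. Symbolic Logic}, 39:655--660, 1974.

\bibitem{DG20} R.~Downey and N.~Greenberg. {\em A Hierarchy of Turing Degrees}. Annals of Mathematics Studies 206. Princeton University Press, 2020.

\bibitem{DL02} R.~G. Downey and G.~L. LaForte. Presentations of computably enumerable reals. {\em Theoret. Comput. Sci.}, 284(2):539--555, 2002.

\bibitem{DLS93} R.~G. Downey, S.~Lempp, and R.~A. Shore. Highness and bounding minimal pairs. {\em Math. Logic Quart.}, 39:475--491, 1993.

\bibitem{HJ24} P.~Hertling and P.~Janicki. Nearly computable real numbers. {\em Computability}, 2024. Numbering as in arXiv:2301.08124.

\bibitem{HJ26} P.~Hertling and P.~Janicki. Nearly computable numbers with additional properties. arXiv:2611.15254, 2026.

\bibitem{HoJ23} R.~H\"olzl and P.~Janicki. Benign approximations and non-speedability. arXiv:2303.11986, 2023.

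\bibitem{Joc72} C.~G. Jockusch, Jr. Degrees in which the recursive sets are uniformly recursive. {\em Canad. J. Math.}, 24:1092--1099, 1972.

\bibitem{Lac66} A.~H. Lachlan. Lower bounds for pairs of recursively enumerable degrees. {\em Proc. London Math. Soc. (3)}, 16:537--569, 1966.

\bibitem{Lac72} A.~H. Lachlan. Embedding nondistributive lattices in the recursively enumerable degrees. In {\em Conference in Mathematical Logic, London '70}, Lecture Notes in Mathematics 255, pages 149--177. Springer, 1972.

\bibitem{Lac79} A.~H. Lachlan. Bounding minimal pairs. {\em J. Symbolic Logic}, 44:626--642, 1979.

\bibitem{Mar66} D.~A. Martin. Classes of recursively enumerable sets and degrees of unsolvability. {\em Z. Math. Logik Grundlag. Math.}, 12:295--310, 1966.

\bibitem{Sac63} G.~E. Sacks. On the degrees less than $\mathbf 0'$. {\em Ann. of Math. (2)}, 77:211--231, 1963.

\bibitem{Soa87} R.~I. Soare. {\em Recursively Enumerable Sets and Degrees}. Springer, 1987.

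\bibitem{SW05} F.~Stephan and G.~Wu. Presentations of K-trivial reals and Kolmogorov complexity. In {\em CiE 2005}, Lecture Notes in Computer Science 3526, pages 461--469. Springer, 2005.

\bibitem{Wu01} G.~Wu. Prefix-free languages and initial segments of computably enumerable degrees. In {\em COCOON 2001}, Lecture Notes in Computer Science 2108, pages 576--585. Springer, 2001.

\end{thebibliography}

\end{document}
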